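\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the failure of singularity avoidance for a rotating spin fluid
in Einstein-Cartan cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent
{\large{\bf Abstract.}}
In Einstein-Cartan theory, an unpolarized relativistic spin fluid with a
timelike axial current has isotropic solutions which bounce. We show, in
the full nonlinear theory and with no symmetry, that this bounce is not
generic. For isentropic contracting data near a flat or open radiation
era, a nonzero circulation around a single loop makes every smooth
globally hyperbolic development null geodesically incomplete. No energy
condition is assumed beyond the initial surface, and the theorem holds for
an arbitrary barotropic equation of state. On the three-torus an open and
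dense set of data near the bouncing solution is singular in this sense,
with or without entropy perturbations. We also give explicit, arbitrarily
small perturbations for which every causal geodesic ends at a curvature
singularity, although the density remains bounded.
\end{quotation}

\section{Introduction}

The best known cosmological consequence of Einstein-Cartan theory
\cite{revhehl} is that spin can remove the initial singularity.
Kopczy\'nski \cite{kopcz} and Trautman \cite{trautman} found that a fluid
with spin acquires a negative energy density proportional to $a^{-6}$,
where $a$ is the scale factor, and that this term turns contraction into
expansion. The effect survives when the spins are randomly oriented
\cite{hehl,gasperini}, and the resulting bounce is still a standard model
(see, for example, Refs.~\cite{poplawski,izaurieta}). De Berredo-Peixoto
and de Freitas \cite{source} added a timelike axial current to the
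relativistic spin fluid. They showed that the flat isotropic model avoids
the singularity when a combination $\theta$ of the two sources is negative.

Deviations from isotropy have been studied mainly for homogeneous fluids
without rotation. In Bianchi I models the bounce persists as long as spin
dominates shear \cite{kopcz,stewart}. Brechet, Hobson and Lasenby
\cite{brechet} obtained the same criterion in a covariant treatment. In
section 5 of their paper they ask whether it remains valid under small
inhomogeneities, and suggest that it may. The singularity theorems with
torsion \cite{hehl,luz,venn} do not decide this question, because they
assume a convergence condition which the bounce violates. The same applies
to the theorems of Penrose \cite{penrose} and of Galloway and Ling
\cite{galloway}, which assume the null energy condition throughout
spacetime.

There are indications of trouble from linear theory. In the work closest to
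ours, Peter and Pinto-Neto \cite{peter} showed that linear adiabatic scalar
perturbations of a hydrodynamical bounce generically diverge when the sum
of energy density and pressure changes sign, and they proposed a no-bounce
conjecture. Related obstructions are known for dark energy
\cite{vikman,kunz}, and violation of the null energy condition is
associated with instabilities in wide classes of models
\cite{dubovsky,buniy}. A divergence of linear perturbations, however, does
not tell whether the exact perturbed spacetime is singular.

Here we answer the question of Ref.~\cite{brechet} in the negative, for the
model of Ref.~\cite{source} and in particular for the usual unpolarized
Weyssenhoff fluid. Before it can bounce, the fluid must pass through a
density at which its effective enthalpy vanishes. We prove that a rotating
fluid element cannot reach that density, and cannot even enter the
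chronological future of an event where it is reached. The null energy
condition therefore holds in the past of this element as a consequence of
the equations of motion. We then show that this is enough for a singularity
theorem. The tools are classical, namely the conservation of circulation
and of potential vorticity \cite{lichnerowicz,katz} and Penrose's focusing
argument \cite{penrose,HE}. To our knowledge, the theorem obtained from
them is new. Unlike the shear criterion it has no threshold: any nonzero
circulation suffices, however large the spin coupling.

Section 2 contains the field equations and their isotropic solutions. In
section 3 we treat first a homogeneous family, whose singularity can be
described in detail (Theorem 1), and then data without symmetry. The main
result is Theorem 2, and Theorems 3 and 4 deal with entropy perturbations
and genericity. Section 4 discusses the scope of the results. A lemma of
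causal geometry is proved in the Appendix.

\section{Einstein-Cartan theory and the effective fluid}

We use signature $(+---)$ and $\kappa^2=16\pi G$. All fields are smooth.
Curvature, covariant derivatives and geodesics refer to the Levi-Civita
connection. After torsion is eliminated and the spins are averaged, the
field equations of Ref.~\cite{source} are
\begin{equation}
G_{\mu\nu}=(\varepsilon+P)u_\mu u_\nu-Pg_{\mu\nu}+\Lambda g_{\mu\nu}\,,
\label{einstein}
\end{equation}
where, for a fluid of energy density $\rho$ and pressure $\rho/3$,
$$
\varepsilon=\frac{\kappa^2}{2}\rho-\kappa^4\Big(3J^2+\frac{\sigma^2}{16}\Big),
\qquad
P=\frac{\kappa^2}{6}\rho+\kappa^4\Big(3J^2-\frac{\sigma^2}{16}\Big).
$$
Here $\sigma^2$ is the mean square spin density and $J^2$ is the square of
the axial current, which is parallel to the four-velocity $u$. We write the
law $J^2,\sigma^2\propto a^{-6}$ of Ref.~\cite{source} in the covariant form
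\begin{equation}
J^2=J_0^2n^2,\qquad \sigma^2=\sigma_0^2n^2,\qquad \nabla_\mu(nu^\mu)=0\,,
\label{number}
\end{equation}
with $n>0$ the particle density and $J_0$, $\sigma_0$ constants. For
$J_0=0$ this is the averaged Weyssenhoff fluid of
Refs.~\cite{gasperini,brechet}.

\subsection{Dynamical equations}

Define a function $C$ by $\rho=2Cn^{4/3}/\kappa^2+18\kappa^2J_0^2n^2$, and
let $\theta=\kappa^4(2J_0^2-\sigma_0^2/48)$ as in Ref.~\cite{source}. Then
\begin{equation}
\varepsilon=Cn^{4/3}+3\theta n^2,\qquad
P=\tfrac13Cn^{4/3}+3\theta n^2,\qquad
h:=\frac{\varepsilon+P}{n}=\tfrac43Cn^{1/3}+6\theta n\,.
\label{eos}
\end{equation}
The function $h$ is the effective enthalpy per particle. For a null vector
$\ell$,
\begin{equation}
R_{\mu\nu}\ell^\mu\ell^\nu=nh\,(u_\mu\ell^\mu)^2 ,
\label{nec}
\end{equation}
so the null energy condition is $h\ge0$.

From (\ref{eos}), $d\varepsilon=h\,dn+n^{4/3}dC$ and $dP=n\,dh-n^{4/3}dC$.
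The divergence of (\ref{einstein}), together with (\ref{number}), gives
$nu^\nu\nabla_\nu(hu_\mu)=\partial_\mu P$. In terms of the momentum form
$\pi=hu_\mu dx^\mu$, this reads
\begin{equation}
i_u\,d\pi=-n^{1/3}dC\,,\qquad\mbox{and hence}\qquad u^\mu\partial_\mu C=0\,.
\label{euler}
\end{equation}
We have not divided by $h$, so (\ref{euler}) holds also where $h=0$. The
quantity $C$ plays the role of the entropy per particle. If it is constant
initially, it is constant everywhere, and we call the fluid
{\it isentropic}. In that case
\begin{equation}
i_u\,d\pi=0\,.
\label{euler0}
\end{equation}
Equations (\ref{nec}) and (\ref{euler0}) are valid for every
{\it barotropic fluid}, by which we mean an arbitrary smooth function
$\varepsilon(n)$, with $n$ conserved, $h=\varepsilon'(n)$ and
$P=nh-\varepsilon$.

Let $\Sigma$ be a connected spacelike hypersurface, with positive metric
$\gamma$, connection $D$ and scalar curvature ${\cal R}$. Its second
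fundamental form is $K=\frac12\dot\gamma$ in Gaussian time, and
$\Theta={\rm tr}\,K$. Let $q$ be the restriction of $\pi$ to $\Sigma$. The
{\it circulation} around a loop in $\Sigma$ is $\oint q$, and $dq$ is the
{\it vorticity}. Suppose $h\ne0$ on $\Sigma$ and put $\mu=n/h$. The particle
density $N$, energy density $E$ and stress trace $\Pi$ measured by the
normal observers satisfy
\begin{equation}
N^2=n^2+\mu^2|q|^2,\qquad E=\varepsilon+\mu|q|^2,\qquad \Pi=3P+\mu|q|^2 ,
\label{NE}
\end{equation}
and the constraint equations are
\begin{equation}
{\cal R}+\Theta^2-|K|^2=2(E+\Lambda)\,,\qquad D^jK_{ij}-D_i\Theta=Nq_i\,.
\label{constraints}
\end{equation}
{\it Initial data} are solutions of (\ref{constraints}). A
{\it development} is any smooth solution of the field equations which has
$\Sigma$ as a Cauchy hypersurface and induces the given data. We never
assume that developments are unique.

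\subsection{Isotropic solutions}

For the flat isotropic metric, $n=a^{-3}$ and $C$ is constant. Thus
\begin{equation}
\rho=\frac{2C}{\kappa^2a^4}+\frac{18\kappa^2J_0^2}{a^6}\,,\qquad
H^2=\frac{\dot a^2}{a^2}=\frac{C}{3a^4}+\frac{\theta}{a^6}+\frac{\Lambda}{3}\,.
\label{friedmann}
\end{equation}
The first formula is the general solution of the conservation law which was
integrated numerically in Ref.~\cite{source}. If $C<0$, then $\rho$ is
negative at large $a$. The value $C=0$ gives the particular solutions
$\rho\propto a^{-6}$ of that paper, which contain no ordinary radiation.

Unless stated otherwise, we take
$$
\theta<0\,,\qquad C>0\,,\qquad \Lambda\ge0\,.
$$
Then $a^6H^2$ has exactly one positive zero, and it is simple. The solution
bounces there, exists for all $t$ and is causally geodesically complete.
The enthalpy is positive exactly when
\begin{equation}
n<n_*:=\Big(\frac{2C}{9|\theta|}\Big)^{3/2}.
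\label{nstar}
\end{equation}
Since $\varepsilon>0$ on $(0,n_*]$, the bounce takes place at a density
higher than $n_*$. We refer to the epoch $n<n_*$ as the radiation era. All
results about the future of contracting data have time reversed versions,
about the past of expanding data.

\section{Solutions with circulation}

\subsection{Particular solutions}

On the torus $T^3$, with coordinates of period $2\pi/k$, consider the
Bianchi VII$_0$ coframe
$$
\omega^1=\cos kz\,dx+\sin kz\,dy\,,\quad
\omega^2=-\sin kz\,dx+\cos kz\,dy\,,\quad \omega^3=dz\,.
$$
We look for isentropic solutions with
\begin{equation}
ds^2=dt^2-\gamma_{ij}(t)\,\omega^i\omega^j,\qquad n=n(t)\,,\qquad
q=q_i(t)\,\omega^i ,
\label{bianchi}
\end{equation}
and $q\ne0$ initially. These are tilted models in the sense of King and
Ellis \cite{king}. Explicit data of this kind are
\begin{equation}
\begin{gathered}
\gamma_{ij}=\delta_{ij}\,,\qquad n=n_0\,,\qquad q=-\delta\,\omega^1,\qquad
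K=H\gamma+\alpha(\omega^2\otimes\omega^3+\omega^3\otimes\omega^2)\,,\\
\alpha=N\delta/k\,,\qquad 3H^2=E+\Lambda+\alpha^2 ,
\end{gathered}
\label{data}
\end{equation}
where $\delta$ is a constant and $N$, $E$ are given by (\ref{NE}). Indeed,
${\cal R}=0$, $\Theta^2-|K|^2=6H^2-2\alpha^2$, and the divergence of $K$ is
$-k\alpha\,\omega^1$, so (\ref{constraints}) holds. The vorticity
$dq=-k\delta\,dz\wedge\omega^2$ vanishes nowhere if $\delta\neq0$. As
$\delta\to0$, the data converge with all derivatives to isotropic data.

Let $V=\sqrt{\det\gamma_{ij}}$ and let $v$ be the three-velocity of the
fluid. The frame dual to $\omega^i$ is divergence free, so (\ref{number})
says that $NV$ is constant. Equation (\ref{euler0}) becomes
$\dot q=-i_v\,dq$. Since $v$ is parallel to the vector dual to $q$, we get
\begin{equation}
NV={\rm const}\,,\qquad \frac{d}{dt}|q|=-K(e,e)\,|q|\,,
\label{fluidode}
\end{equation}
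where $e$ is the unit vector along $v$.

On the universal cover there are Killing fields $\xi_1=\partial_x$,
$\xi_2=\partial_y$ and $\xi_3=\partial_z+k(x\partial_y-y\partial_x)$, which
preserve $\pi$. By Cartan's formula and (\ref{euler0}), each
$\pi(\xi_A)=q(\xi_A)$ is constant along flow lines. Hence one of the
following holds on the whole spacetime:
\begin{equation}
q(\xi_1)^2+q(\xi_2)^2=q_1^2+q_2^2={\rm const}>0\,,\qquad\mbox{or}\qquad
q(\xi_3)=q_3={\rm const}\ne0\,,
\label{casimir}
\end{equation}
the second when $q_1=q_2=0$. In particular $q$ never vanishes. As $q$ is
proportional to $h$, the enthalpy never vanishes either.

\subsubsection*{Contraction from the radiation era}

Suppose that initially $n<n_*$ and $\Theta<0$. The function
$\mu=(\frac43Cn^{-2/3}+6\theta)^{-1}$ increases from $0$ to $\infty$ on
$(0,n_*)$. For {\it every} $N>0$ and $q\ne0$, the first equation in
(\ref{NE}) therefore has a unique root $n\in(0,n_*)$, smooth in $N$ and
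$|q|$. The evolution equations form a smooth system of ordinary
differential equations for $(\gamma,K,N,q)$, and the constraints propagate
by the Bianchi identities. Let $[0,t_+)$ be the maximal interval of
existence.

The metrics (\ref{bianchi}) have ${\cal R}\le0$ \cite{milnor}, and we use
this sign in the manner of Wald \cite{wald}. Let $\hat K$ be the trace-free
part of $K$. The Hamiltonian constraint reads
$\frac23\Theta^2=|\hat K|^2+2(E+\Lambda)-{\cal R}$, with $E>0$. Therefore
\begin{equation}
\Theta^2\ge3E\,,\qquad |K|\le|\Theta|\,,\qquad
\beta:=\sqrt{3/2}\;|\hat K|/|\Theta|\le1\,.
\label{bounds}
\end{equation}
Combining the constraint with the Raychaudhuri equation
$\dot\Theta=-|K|^2-\frac12(E+\Pi)+\Lambda$ in two ways, we find
\begin{align}
\dot\Theta&=-\tfrac32|\hat K|^2+\tfrac12{\cal R}-\tfrac32nh-2\mu|q|^2
\;\le\;-\beta^2\Theta^2 ,\label{ray1}\\
\ddot V/V&=Cn^{4/3}+\mu|q|^2+3\Lambda-{\cal R}\;>\;0\,.\label{ray2}
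\end{align}
So $\Theta\le\Theta(0)<0$, and there is no bounce. Also
$|\dot V|\le|\dot V(0)|$.

Introduce $s=\ln(V(0)/V)$, for which $\dot s=|\Theta|$. If $s$ were bounded,
then $t_+$ would be finite and $|K|\le|\dot V(0)|/V$ would be bounded. By
(\ref{fluidode}) the solution would stay in a compact subset of the domain
of the equations, and could be continued. Hence $s\to\infty$, that is,
$V\to0$ as $t\to t_+$.

For any unit vector $e$ one has
$|\hat K(e,e)|\le\sqrt{2/3}\,|\hat K|=\frac23\beta|\Theta|$. Thus any
positive function obeying $\dot b=-K(e,e)\,b$, with a unit vector $e(t)$,
satisfies
\begin{equation}
\frac{d\ln b}{ds}\ge\frac13-\frac23\beta\ge-\frac13\,,\qquad
\frac{d\ln(b|\Theta|)}{ds}\ge\beta^2-\frac23\beta+\frac13\ge\frac29\,,
\label{b}
\end{equation}
where (\ref{ray1}) was used in the second inequality. Below, $c$ denotes
various positive constants. For large $s$ we have $N\ge2n_*$, and the first
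inequality in (\ref{b}) with $b=|q|$ gives
\begin{equation}
E\ge\mu|q|^2=|q|\sqrt{N^2-n^2}\ge\tfrac12N|q|\ge c\exp(2s/3)\,.
\label{Elow}
\end{equation}
By (\ref{bounds}), $t_+=\int_0^\infty ds/|\Theta|$ is finite. All timelike
geodesics are therefore future incomplete. For a null geodesic with affine
parameter $r$, the geodesic equation shows that $b=dt/dr$ obeys
$\dot b=-K(e,e)b$, with $e$ the direction of propagation. Its affine length
$\int ds/(b|\Theta|)$ is finite by (\ref{b}).

It remains to show that the curvature diverges. Put $Y=V|q|$ and
$\chi=\dot Y/Y=\Theta-K(e,e)$. The constraint gives
$$
2E\le\Theta^2-K(e,e)^2=\chi(2\Theta-\chi)\le2\Theta\chi\,.
$$
For large $s$, equations (\ref{fluidode}) and (\ref{Elow}) and the bound on
$\dot V$ then imply
$$
\frac{d\ln Y}{ds}=-\frac{\Theta\chi}{\Theta^2}\le-\frac{EV^2}{\dot V^2}\le-cY .
$$
Hence $Y\to0$ and $\mu\ge NV/(2Y)\to\infty$, which means that $n\to n_*$.

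Suppose the Riemann tensor were bounded in a parallel frame along a causal
geodesic as $t\to t_+$. The Killing fields $\xi_A$ are Jacobi fields along a
lift of this geodesic, whose affine length is finite. Their components would
be bounded, and so would $g(\xi_A,\xi_A)$ and
$$
G(\xi_A,\xi_A)=\mu\,q(\xi_A)^2+(\Lambda-P)\,g(\xi_A,\xi_A)\,.
$$
Since $P$ is bounded and $\mu\to\infty$, this contradicts (\ref{casimir}).
We have proved the following.

\begin{theorem}
Let $\theta<0$, $C>0$ and $\Lambda\ge0$. Every solution (\ref{bianchi}) with
$q\ne0$, $n<n_*$ and $\Theta<0$ initially contracts monotonically to zero
volume in finite time. The density stays below $n_*$ and tends to $n_*$.
Every causal geodesic is future incomplete, and along each of them the
curvature is unbounded in a parallel frame. This applies to the data
(\ref{data}) with $n_0<n_*$, $H<0$ and any $\delta\ne0$.
\end{theorem}

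The mechanism can be read from (\ref{NE}). Contraction forces $N$ to grow
without bound. When $q\neq0$ it is the Lorentz factor $N/n$ that diverges,
while the proper density, which controls torsion, never reaches the value
needed for a bounce.

\subsubsection*{The limiting case $C=0$}

The solution $\rho\propto a^{-6}$ with $\theta<0$ and $\Lambda>0$ has $h<0$
at all times, so Theorem 1 does not apply to it. It is nevertheless
unstable. At any instant after its bounce,
$\Lambda-3|\theta|n_0^2=3H^2>0$. Take the data (\ref{data}) with this $n_0$,
with $H>0$, and with small $C>0$ and $\delta\ne0$. Initially $h<0$ and
$$
\Lambda_1:=\big(\Lambda-3|\theta|N^2-N|q|\big)\big|_{t=0}>0\,.
$$
In any solution (\ref{bianchi}) with these data, $h$ stays negative, so
$N>n>n_*$. Also $E\ge-3|\theta|N^2-N|q|$ by (\ref{NE}). As long as $\Theta>0$
and $E+\Lambda>0$, the constraint gives $\Theta^2\ge3(E+\Lambda)$ and
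$K(e,e)\ge-\Theta/3$, so that $N$ and $N|q|$ decrease by (\ref{fluidode}). By
continuity, $E+\Lambda\ge\Lambda_1$ and $\Theta\ge\sqrt{3\Lambda_1}$
throughout. Since $\dot N=-\Theta N$, no smooth solution (\ref{bianchi})
with these data lasts longer than
$$
\frac{1}{\sqrt{3\Lambda_1}}\,\ln\frac{N(0)}{n_*}\,.
$$
Here rotation prevents the fluid from diluting to $n_*$.

\subsection{General solutions}

We now drop all symmetry. In this subsection the fluid is any barotropic
fluid and $\Lambda$ is any real number. Let $M$ be a development of data
with $h>0$ on $\Sigma$.

Every flow line meets $\Sigma$ exactly once. We can therefore label the
points of $M$ by $(\tau,x)$, where $x\in\Sigma$ and $\tau$ is proper time
along the flow line from $x$. Then $J^+(\Sigma)=\{\tau\ge0\}$,
$u=\partial_\tau$ and $u_\mu dx^\mu=d\tau-A_i(\tau,x)\,dx^i$. Equation
(\ref{euler0}) becomes
\begin{equation}
\partial_ih+\partial_\tau(hA_i)=0\,,\qquad\mbox{that is,}\qquad
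(\partial_i+A_i\partial_\tau)h=-h\,\partial_\tau A_i\,.
\label{key}
\end{equation}
The vectors $\partial_i+A_i\partial_\tau$ span the space orthogonal to $u$.
Along any curve orthogonal to $u$, the function $h$ thus obeys a linear
homogeneous differential equation. {\it If it vanishes at one point of such
a curve, it vanishes on the whole curve.}

Let $U\subset\Sigma$ be the set of points whose flow lines reach $h=0$ in
the future. For $x\in U$, let $T(x)>0$ be the first time at which this
happens, and define
$$
F=\{(\tau,x)\in M:\ x\in U,\ \tau\ge T(x)\}\,.
$$
By construction, $h>0$ on $J^+(\Sigma)\setminus F$. We establish four
properties of these objects.

\smallskip
(i) {\it $F$ is closed, and $T$ is lower semicontinuous.} Let
$(\tau_j,x_j)\in F$ converge to $(\tau,x)\in M$. A subsequence of $T(x_j)$
converges to some $\tau'\in[0,\tau]$. The point $(\tau',x)$ belongs to $M$
and $h(\tau',x)=0$. Hence $x\in U$ and $T(x)\le\tau'\le\tau$. The same
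argument shows that, if $x_j\to x$ in $U$, no subsequence of $T(x_j)$ can
have a limit below $T(x)$.

\smallskip
(ii) {\it $U$ is open, $T$ is smooth, and}
\begin{equation}
\partial_iT(x)=A_i(T(x),x)\,.
\label{dT}
\end{equation}
Take $x\in U$ and a nearby point $y$ in a chart. Solve
$$
\psi'(r)=A_i\big(\psi(r),\,x+r(y-x)\big)\,(y-x)^i,\qquad \psi(0)=T(x)\,,
$$
on $0\le r\le1$. For $y$ close to $x$ the solution exists and is positive.
It describes a curve orthogonal to $u$ which starts at a zero of $h$, so
$h(\psi(1),y)=0$. Therefore $y\in U$ and
\begin{equation}
T(y)\le\psi(1)=T(x)+A_i(T(x),x)\,(y-x)^i+O(|y-x|^2)\,.
\label{upper}
\end{equation}
Together with (i), this shows that $T$ is continuous. Consequently
(\ref{upper}) holds locally uniformly in $x$. Interchanging $x$ and $y$
gives the opposite inequality up to $o(|y-x|)$, which proves (\ref{dT}).
Smoothness follows from (\ref{dT}) by induction. The graph of $T$ is thus a
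spacelike hypersurface orthogonal to $u$.

\smallskip
(iii) {\it $I^+(F)\subset F$.} Consider a future directed timelike curve
which starts in $F$. A point with $\tau>T(x)$ is an interior point of $F$.
At a point with $\tau=T(x)$, equation (\ref{dT}) shows that the derivative
of $\tau-T(x)$ along the curve is the scalar product of its tangent with
$u$, which is positive. In both cases the curve remains in $F$ for a further
interval. Since $F$ is closed, the curve never leaves $F$.

\smallskip
(iv) {\it On $U$ the initial flow has a positive potential.} Integrate the
first form of (\ref{key}) from $0$ to $T(x)$. Using $q_i=-hA_i$ at $\tau=0$
and $h=0$ at $\tau=T(x)$, we obtain
\begin{equation}
q=-d\Phi\,,\qquad \Phi(x)=\int_0^{T(x)}h(\tau,x)\,d\tau>0\,.
\label{potential}
\end{equation}

\smallskip
By (iv), a point where $dq\ne0$ lies outside $U$. If $x_0\notin U$, its flow
line $\lambda$ does not meet $F$, and by (iii) neither does $I^-(\lambda)$.
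Hence
\begin{equation}
x_0\notin U\quad\Longrightarrow\quad h>0\ \mbox{ on }\ I^-(\lambda)\cap J^+(\Sigma)\,.
\label{past}
\end{equation}

Penrose's theorem cannot be applied yet, because $h$ may become negative
elsewhere. We need a version which uses only the past of one observer. A
closed surface $S\subset\Sigma$ with outward mean curvature ${\cal H}$ has
outgoing and ingoing null expansions ${\rm tr}_SK\pm{\cal H}$. We say that
the data are {\it collapsing at} $x_0$ if a connected covering of $\Sigma$
carries a smooth, proper, unbounded function $f\ge0$ such that
\begin{itemize}
\item[(a)] $f$ vanishes only at one lift of $x_0$ and has no other critical
point;
\item[(b)] all surfaces $S_c=\{f=c\}$, $c>0$, have negative ingoing
expansion;
\item[(c)] at least one of them also has negative outgoing expansion.
\end{itemize}

Contracting flat isotropic data are collapsing at every point. One takes
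$f=r^2$, with $r$ the distance from $x_0$ in the universal cover, and the
expansions are $2H\pm{\cal H}_0$ with ${\cal H}_0=2/r$. The same is true of
contracting open isotropic data with $\varepsilon+\Lambda>0$, because then
${\cal H}_0=(2/a)\coth(r/a)$ tends to $2/a<2|H|$.

The property is stable. Perturb $\gamma$ in $C^1$ and $K$ in $C^0$,
uniformly by at most $\delta$, and keep the same $f$. The background Hessian
of $r$ has norm at most ${\cal H}_0$, so
$$
{\cal H}=(1+O(\delta))\,{\cal H}_0+O(\delta)\,,\qquad
{\rm tr}_SK=2H+O(\delta)\,,
$$
uniformly in $r$ and $x_0$. For small $\delta$, (b) and (c) still hold for
every $x_0$.

The following lemma is proved in the Appendix.

\begin{lemma}
Let $\Sigma$ be a spacelike Cauchy hypersurface of $M$, collapsing at $x_0$,
and let $\lambda$ be a future inextendible timelike curve from $x_0$. If
$R_{\mu\nu}\ell^\mu\ell^\nu\ge0$ for all null vectors at points of
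$I^-(\lambda)\cap J^+(\Sigma)$, then $M$ is future null geodesically
incomplete.
\end{lemma}

By (\ref{nec}), (\ref{past}) and the lemma, in a future null complete
development every point at which the data are collapsing belongs to $U$.
Properties (ii) and (iv) now give our main result.

\begin{theorem}
Consider equation (\ref{einstein}) with any $\Lambda$ and any barotropic
fluid, in particular the isentropic spin fluid (\ref{eos}). Let the data
have $h>0$ and be collapsing at every point. If they have a future null
geodesically complete development, then $q=-d\Phi$ for a positive function
$\Phi$ on $\Sigma$, and all flow lines reach $h=0$ on one smooth
hypersurface orthogonal to the flow.

Consequently, if the circulation around a single loop in $\Sigma$ is
nonzero, every development is future null geodesically incomplete. The same
conclusion holds if the data have $h>0$ and are collapsing at just one point
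at which $dq\ne0$.
\end{theorem}

The theorem covers all sufficiently small isentropic perturbations of a
contracting flat or open radiation era. The vorticity may be arbitrarily
weak and confined to an arbitrarily small region. The exception for
potential flows cannot be removed, since the isotropic bounce realizes it
with constant $\Phi$.

\subsection{Entropy perturbations and generic data}

We return to the spin fluid (\ref{eos}) and allow $C$ to vary. Consider the
potential vorticity $Q=dC\wedge d\pi$. This form is closed, and $i_uQ=0$ by
(\ref{euler}), so it is invariant under the flow. Write
$u^\flat=u_\mu dx^\mu$. At a point where $h=0$ we have
$d\pi=dh\wedge u^\flat$, hence $Q\wedge u^\flat=0$. Contraction with $u$
gives $Q=0$ at that point, and thus on its whole flow line.

It follows that $h$ keeps its sign on every flow line which starts where
$dC\wedge dq\ne0$. If such points are dense and $h>0$ on $\Sigma$, then
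$h\ge0$ on all of $M$ by continuity. Likewise, if $C$ is constant and
$dq\ne0$ on a dense set, then the open set $U$ is empty by
(\ref{potential}). The same holds towards the past, so $h>0$ on $M$.

In both cases we can use Lemma 1. We can also use the theorem of Galloway
and Ling \cite{galloway}. In time reversed form, it states that a
four-dimensional spacetime which obeys the null energy condition, and has a
compact spacelike Cauchy hypersurface with negative definite $K$, is future
null incomplete unless that hypersurface is a spherical space (a quotient of
$S^3$). We conclude:

\begin{theorem}
Let data for the spin fluid have $h>0$. Assume that $dC\wedge dq\ne0$ on a
dense set, or that $C$ is constant and $dq\ne0$ on a dense set. Then
$n\le n_*$ and the null energy condition holds throughout every development.
Every development is future null incomplete if the data are collapsing at
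some point, or if $\Sigma$ is compact, is not a spherical space, and has
negative definite $K$.
\end{theorem}

Let us finally show that these hypotheses are generic among solutions of the
constraints. Fix contracting flat isotropic data on the torus of section
3.1, with $C=C_0$ and $n=n_0<n_*$. At $(n,q)=(n_0,0)$, the map
$(n,q)\mapsto(E,Nq)$ has the invertible derivative
${\rm diag}(h,n_0,n_0,n_0)$. By the implicit function theorem, the
constraints (\ref{constraints}) can be solved pointwise for $(n,q)$ near
$(n_0,0)$. The solution is unique, and is an analytic function of $C$,
$\gamma$, $\partial\gamma$, $\partial^2\gamma$, $K$ and $\partial K$.

The data near the isotropic ones are thus parametrized by the
{\it unconstrained} smooth fields $(\gamma,K,C)$ in a small open $C^2$ ball
${\cal B}$. We give ${\cal B}$ the $C^\infty$ topology and denote by
${\cal B}_0$ its subset $C=C_0$. If the ball is small enough, all these data
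have $h>0$ and are collapsing at every point.

In ${\cal B}_0$ the condition $dq\not\equiv0$ is open. To see that it is
dense, join any element of ${\cal B}_0$ by a straight segment to the data
(\ref{data}) with $H<0$ and small $\delta\neq0$. The value of $dq$ at a fixed
point of $T^3$ is analytic along the segment and nonzero at its end. It
therefore vanishes at only finitely many points of the segment.

In ${\cal B}$, consider the data for which $dC\wedge dq$ has no zero of
infinite order. They satisfy the hypothesis of Theorem 3. They form an open
set, because by compactness the derivatives of $dC\wedge dq$ up to some
finite order have no common zero. For density, take as a reference the
fields $\gamma$, $K$ of (\ref{data}) together with $C=C_0+\delta\sin kx$.
Here $E$ and $|Nq|$ are constant, so $N$ depends only on $C$, and
$$
dC\wedge dq=-\frac{k\alpha}{N}\,dC\wedge d\omega^1\not\equiv0\,.
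$$
Any element of ${\cal B}$ can be approximated by trigonometric polynomials.
By the segment argument, an arbitrarily small further step towards the
reference makes $dC\wedge dq\not\equiv0$. The resulting form is analytic on
$T^3$, so it has no zero of infinite order. Theorems 2 and 3 now give:

\begin{theorem}
The set ${\cal B}$ of data near the contracting radiation era of the
isotropic bounce on $T^3$ contains an open and dense subset for which every
development is future null geodesically incomplete. The same is true of the
set ${\cal B}_0$ of isentropic data.
\end{theorem}

\section{Conclusions and discussion}

The condition $\theta<0$ of Ref.~\cite{source} removes the singularity from
the flat isotropic solution, but not from generic solutions near it. An
isentropic universe contracting from a nearly isotropic flat or open
radiation era can be null complete only if its flow is exactly potential. By
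time reversal, such a universe in expansion is past incomplete as soon as it
has any circulation. The spin-shear criterion
\cite{kopcz,stewart,brechet} therefore does not extend to rotating fluids.
Since Theorem 2 uses no property of the function $\varepsilon(n)$, it applies
equally to unpolarized spinning dust and to any other bounce driven by a
single barotropic fluid in equation (\ref{einstein}).

As with Penrose's theorem, the conclusion of Theorems 2--4 is the
incompleteness of smooth globally hyperbolic developments. It does not
specify how a development ends. This matters here, because the squared sound
speed $nh'(n)/h$ is negative for $3^{-3/2}n_*<n<n_*$, and a general
perturbation may lose smoothness in that range. Theorem 1 shows that the
failure of the bounce is not only a short wavelength effect. Its
perturbations are analytic, have a single wavelength which can be as long as
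one wishes, and end in a curvature singularity met by every causal geodesic.

We have not determined which potential flows do bounce; the linear analysis
of Ref.~\cite{peter} suggests that they too are exceptional. Nor do the
results cover spherical spatial sections, macroscopically polarized spins,
classical Dirac fields, several fluids in relative motion, or dissipation
and particle production. Within the flat and open models, a generic smooth
torsion bounce from a radiation era needs some ingredient beyond the ideal
averaged spin fluid and its axial current.

\appendix
\subsection*{Appendix: proof of Lemma 1}

We adapt Penrose's argument, and the argument which shows that trapped
surfaces are hidden from infinity (Ref.~\cite{HE}, sections 8.2 and 9.2).
The following standard facts are used \cite{HE,oneill}.

\begin{itemize}
\item[(A)] In a globally hyperbolic spacetime, if $B$ is compact then
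$J^+(B)$ is closed and $J^-(B)\cap\Sigma$ is compact. A spacelike Cauchy
hypersurface is acausal.
\item[(B)] A future directed causal curve which leaves a spacelike
submanifold $S$ and does not enter $I^+(S)$ is a null geodesic normal to $S$.
\item[(C)] A future complete null geodesic which leaves a spacelike surface
$S$ normally with negative expansion, and along which
$R_{\mu\nu}\ell^\mu\ell^\nu\ge0$, has a focal point and then enters
$I^+(S)$.
\item[(D)] A sequence of future inextendible causal curves whose initial
points converge to $z$ has a future inextendible causal limit curve starting
at $z$.
\end{itemize}

A covering of $\Sigma$ extends to a covering of $M$ in which it is a Cauchy
hypersurface \cite{galloway}. The past of a lift of $\lambda$ projects into
the past of $\lambda$, and coverings preserve geodesic completeness. We may
therefore suppose that $f$ is defined on $\Sigma$ itself.

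Assume that $M$ is future null complete. Put $X=I^-(\lambda)$ and
$W=X\cap\Sigma$. The set $X$ is open, contains $\lambda$ and satisfies
$J^-(X)=X$. The set $W$ is an open neighbourhood of $x_0$ in $\Sigma$. By
continuity, the null energy condition holds along every future directed null
geodesic which starts on $\Sigma$ and stays in $\overline X$. There are two
cases.

\smallskip
{\it Case 1: $f$ is unbounded on $W$.} Let $S=S_c$ be a level surface with
both expansions negative, and let $B=\{f\le c\}$, a compact set containing
$x_0$. Choose $x_j\in W\setminus B$ with $f(x_j)\to\infty$. There is a
timelike curve from $x_j$ to a point of $\lambda\subset J^+(B)$. Since
$x_j\notin J^+(B)$, this curve meets the boundary of $J^+(B)$ at a point
$y_j\in X\cap I^+(\Sigma)$.

By (A), $y_j\in J^+(B)\setminus I^+(B)$. By (B), it lies on a null geodesic
$\eta_j$ which starts on $S$ and is normal to $S$. (It cannot start in the
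interior of $B$, because no null vector is normal to $\Sigma$.) Normalize its
initial tangent to have unit product with the future normal of $\Sigma$, and
write $y_j=\eta_j(r_j)$. The segment $\eta_j([0,r_j])$ lies in
$X\setminus I^+(B)$.

After passing to a subsequence, the initial tangents converge to that of a
null geodesic $\eta$ normal to $S$, which is future complete by assumption.
If $r_j$ had a bounded subsequence, then a subsequence of $y_j$ would
converge. By (A) the corresponding $x_j$ would lie in a compact set, contrary
to $f(x_j)\to\infty$. Hence $r_j\to\infty$, and the whole of $\eta$ lies in
the closed set $\overline X\setminus I^+(B)$. This contradicts (C).

\smallskip
{\it Case 2: $c=\sup_Wf$ is finite.} Then $c>0$, the set $\overline W$ is
compact, and there is a point $z\in\overline W\cap S_c$. Since $W$ is open
and $c$ is a regular value, $W$ does not meet $Z=\{f\ge c\}$. Therefore $X$
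does not meet $I^+(Z)$. As $I^+(Z)$ is open, neither does $\overline X$.

Choose $z_j\in W$ with $z_j\to z$. From each $z_j$ follow a timelike curve to
$\lambda$, and then follow $\lambda$. These curves are future inextendible
and lie in $X$. By (D) there is a future inextendible causal curve $\eta$
from $z$ in $\overline X$. It does not enter $I^+(Z)\supset I^+(S_c)$, so by
(B) it is a null geodesic normal to $S_c$.

This geodesic cannot be the outgoing one. Indeed, in Gaussian coordinates
$(t,x)$ about $\Sigma$, the outgoing geodesic immediately has $t>0$ and
$f(x)>c$, and so enters $I^+(Z)$. Thus $\eta$ is ingoing, and its initial
expansion is negative by (b). By (C) it enters $I^+(S_c)$, which is again a
contradiction. This proves the lemma.

\end{document}
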